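# Harmonic minorants by sweeping discs: a short proof of Khabibullin's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ and $u$ be subharmonic in a plane domain. Khabibullin proved that $M-u$ has a harmonic minorant, after an explicit correction and an averaging, provided that either $M-u$ has a subharmonic minorant or the Riesz measures satisfy a family of Green function inequalities. We give a short direct proof based on the iteration $f\mapsto\min(f,Pf)$, where $P$ is Poisson modification in a disc. It uses no duality and no theory of Jensen measures. It also removes the averaging and two hypotheses on the kernel.

## 1. The theorem

Throughout, $\Omega\subset\mathbb C$ is a domain containing $0$, and $m$ is area measure. Subharmonic functions are not identically $-\infty$, and $\nu_s=\frac1{2\pi}\Delta s$ is the Riesz measure of $s$. We write $f^{(r)}(z)$ for the area mean of $f$ over the disc $D(z,r)$.

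For domains $0\in U\Subset G$, let $\mathcal U(G;U)$ be the family of domains $D$ that are finite unions of open discs and satisfy $U\subset D\Subset G$. For such $D$, let $\omega_D$ be harmonic measure at $0$. Let $g_D$ be the Green function with pole $0$, extended to be subharmonic on $\mathbb C\setminus\{0\}$ and zero off $\overline D$.

**Standing hypotheses.** The functions $M,u$ are subharmonic on $\Omega$, $u(0)>-\infty$, and $M$ is bounded on a domain $\Omega_1$ with $0\in\Omega_1\Subset\Omega$.

We consider two conditions.

**(Z)** There are a domain $\Omega_0$ with $0\in\Omega_0\Subset\Omega_1$ and a constant $C$ such that
$$\int g_D\,d\nu_u\le\int g_D\,d\nu_M+C\qquad\text{for all }D\in\mathcal U(\Omega;\Omega_0).$$

**(S)** There is a subharmonic function $s$ with $u+s\le M$ on $\Omega$.

Let $B\subset\Omega$ be a Borel set carrying $\nu_M$. A *kernel* is a function
$$k(\zeta,z)=\log|\zeta-z|+H(\zeta,z),\qquad(\zeta,z)\in B\times\Omega,$$
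where $H$ is real-valued, Borel, and harmonic in $z$. Put
$$Q_k(z)=\int_B\bigl(k(\zeta,0)-k(\zeta,z)\bigr)^+\,d\nu_M(\zeta).$$

**Theorem.** *Assume (Z) or (S).*

*(a) There is a subharmonic function $v$ on $\Omega$ with $u+v\le M$ and $\nu_v\le\nu_M$.*

*(b) If $k$ is a kernel with $Q_k\in L^1_{\rm loc}(\Omega)$, there is a harmonic function $h$ on $\Omega$ such that*
$$u+h\le M+Q_k\quad\text{at every point where $Q_k$ is finite.}\tag{1}$$

Suppose that $Q\in L^1_{\rm loc}(\Omega)$, that $Q_k\le Q$ almost everywhere, and that $0<\sigma(z)<\operatorname{dist}(z,\partial\Omega)$. Then (b) applies. Since $u+h$ is subharmonic, averaging (1) gives
$$u(z)+h(z)\le M^{(\sigma(z))}(z)+Q^{(\sigma(z))}(z)\qquad\text{for all }z\in\Omega.\tag{2}$$
This is the conclusion of both parts, (Z) and (S), of the Main Theorem of [1].

### Previous results

Khabibullin ([1]; journal version [2]) obtains (2) for each continuous $\sigma$, with $h$ allowed to depend on $\sigma$. He also assumes that $H$ is locally bounded and that $k$ is "suitable" for $\nu_M$, which is a local domination condition on $|k|$. The proof in [1] rests on three substantial results:

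- the Cole–Ransford theorem [3] that Jensen measures form the closed convex hull of harmonic measures, refined for $\mathcal U(\Omega;\Omega_0)$;
- the duality between Jensen or Arens–Singer measures and their potentials;
- a dual existence theorem for minorants, of Hahn–Banach type [4, Theorem 7.1].

Later work retains this framework. For continuous $M$, the equivalence of (S) with Green function inequalities appears in [6, Theorem 1], which refers to [2] and [5] for the hard direction. Hansen and Netuka [7] give general envelope formulas in terms of harmonic measures, using the Hahn–Banach and Choquet theorems. I know of no earlier proof of Khabibullin's theorem that avoids duality.

### What is new

The main contribution is the proof, which uses none of the results just listed. The key is to prove (a) first: once $\nu_v\le\nu_M$, the function $h$ is simply $v$ minus its normalized kernel potential. The statement is also stronger in three ways:

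- (1) involves no averaging;
- one function $h$ serves for all $Q$ and $\sigma$;
- neither local boundedness of $H$ nor suitability of $k$ is assumed.

The underlying ideas are classical. The iteration is a one-sided form of Poincaré's sweeping, in the spirit of partial balayage [8]. The bound $\nu_v\le\nu_M$ is of Lewy–Stampacchia type. The implication (S)$\Rightarrow$(a) is a form of the Mokobodzki–Sibony Riesz decomposition property (see [9]). We prove what we need of these directly.

### Textbook tools

Besides elementary properties of subharmonic functions [11] and Weyl's lemma, we use two facts.

**The Poisson–Jensen formula.** Let $D\ni0$ be a domain that is a finite union of discs. If $s$ is subharmonic near $\overline D$ and $s(0)>-\infty$, then
$$\int s\,d\omega_D=s(0)+\int g_D\,d\nu_s\ \ge\ s(0),\tag{3}$$
and all terms are finite.

No regularity of $D$ is needed. Indeed,
$$g_D(\zeta)=\int\log|z-\zeta|\,d\omega_D(z)-\log|\zeta|$$
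off the null set $\partial D$, and hence for all $\zeta\ne0$, because both sides are subharmonic there. The local Riesz representation of $s$ then gives (3).

**Compactness** [10, Theorem 4.1.9]. Suppose that a sequence of subharmonic functions on a domain is locally uniformly bounded above and does not tend to $-\infty$ locally uniformly. Then a subsequence converges in $L^1_{\rm loc}$ to a subharmonic function.

## 2. Sweeping

**Lemma.** *Let $0\in U\Subset G$ be domains. Let $M,u$ be real-valued continuous subharmonic functions on $G$, and put $F=M-u$. Suppose that, for some real $c$,*
$$F\ge c\ \text{ on }\overline U,\qquad \int F\,d\omega_D\ge c\ \text{ for all }D\in\mathcal U(G;U).$$
*Then there is a subharmonic function $v$ on $G$ with*
$$v\le F,\qquad \Delta v\le\Delta M,\qquad \max_{\overline U}v\ge c.$$

*Proof.* For $f\in C(G)$ and a disc $E\Subset G$, let $P_Ef$ be the continuous function that is harmonic in $E$ and equals $f$ off $E$. List the discs $E\Subset G$ with rational centre and radius as $E_0,E_1,\dots$, each occurring infinitely often. Define
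$$f_0=F,\qquad f_{j+1}=\min(f_j,P_{E_j}f_j),\qquad v=\lim_{j\to\infty} f_j.$$
The functions $f_j$ are continuous and decrease with $j$. The open set $O_j=\{f_j<F\}$ lies in $E_0\cup\dots\cup E_{j-1}$, so $O_j\Subset G$.

**Step 1: $M-f_j$ is subharmonic on $G$, and $f_j$ is superharmonic on $O_j$.**

For $j=0$ we have $M-f_0=u$ and $O_0=\varnothing$. Assume both assertions for $j$. We check the mean value inequalities for $j+1$ on small circles about a point $z\in G$.

If $f_{j+1}(z)<f_j(z)$, then $z\in E_j$, and $f_{j+1}=P_{E_j}f_j$ is harmonic near $z$. So both inequalities hold at $z$.

Otherwise $f_{j+1}(z)=f_j(z)$. Since $f_{j+1}\le f_j$ everywhere, $M-f_{j+1}$ inherits the sub-mean inequality at $z$ from $M-f_j$. If also $z\in O_{j+1}$, then $z\in O_j$, and $f_{j+1}$ likewise inherits the super-mean inequality at $z$ from $f_j$.

**Step 2: $v\ge c$ at some point of $\overline U$.**

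The sets $\overline U\cap\{f_j\ge c\}$ are compact and nested, so it suffices to show that none is empty. Suppose that $f_j<c$ on $\overline U$, and put $\delta=c-f_j(0)>0$. Since $F\ge c$ on $\overline U$, the set
$$K=\overline U\cup\{F-f_j\ge\delta\}$$
is a compact subset of $O_j$.

Cover $K$ by finitely many open discs with closures in $O_j$, and let $D$ be the component of their union that contains $U$. Then $D\in\mathcal U(G;U)$, $\overline D\subset O_j$, and $\partial D\cap K=\varnothing$. Thus $F<f_j+\delta$ on $\partial D$, and Step 1 gives the contradiction
$$c\le\int F\,d\omega_D<\int f_j\,d\omega_D+\delta\le f_j(0)+\delta=c.$$

**Step 3: passage to the limit.**

The function $v$ is upper semicontinuous, $v\le F$, and $v\not\equiv-\infty$. Given $i$ and a listed disc $E$, choose $j\ge i$ with $E_j=E$. Then
$$v\le f_{j+1}\le P_Ef_j\le P_Ef_i.$$
The Poisson integral of $f_i$ at a fixed interior point depends continuously on the disc. Hence $v\le P_Ef_i$ in every disc $E\Subset G$. Evaluating at the centre and letting $i\to\infty$ shows, by monotone convergence, that $v$ is subharmonic.

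In particular $v$ is locally integrable, so $f_j\to v$ in $L^1_{\rm loc}$. The inequality $\Delta f_j\le\Delta M$ from Step 1 therefore gives $\Delta v\le\Delta M$. ∎

## 3. Proof of (a)

**A common form of the hypotheses.** In both cases there are a domain $\Omega_0$ with $0\in\Omega_0\Subset\Omega_1$ and a real $c$ such that
$$\int(M-u)\,d\omega_D\ge c\qquad\text{for all }D\in\mathcal U(\Omega;\Omega_0).\tag{4}$$
Under (Z), this follows from (3) with $c=M(0)-u(0)-C$.

Under (S), take a disc $\Omega_0\Subset\Omega_1$ centred at $0$, and let $\tilde s$ be the Poisson modification of $s$ in $\Omega_0$. It is subharmonic, finite at $0$, and equal to $s$ on $\partial D$. Hence
$$\int(M-u)\,d\omega_D\ge\int\tilde s\,d\omega_D\ge\tilde s(0).$$

On $\Omega_1$, the function $M$ is bounded and $u$ is bounded above. After decreasing $c$, we therefore also have
$$M-u\ge c\quad\text{on }\Omega_1.\tag{5}$$

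**Regularization.** We average over the maps $z\mapsto\lambda z$. They preserve discs and, unlike translations, fix the pole $0$. For $s=M$ or $s=u$, set
$$s_\varepsilon(z)=\frac1{\pi\varepsilon^2}\int_{|\lambda-1|<\varepsilon}s(\lambda z)\,dm(\lambda).$$
This is defined on any given domain $G\Subset\Omega$ when $\varepsilon$ is small. We have $s_\varepsilon(0)=s(0)$, and $s_\varepsilon(z)=s^{(\varepsilon|z|)}(z)$ for $z\neq0$. Thus $s_\varepsilon$ is finite and is continuous off $0$. As $\varepsilon\downarrow0$ it decreases to $s$, so it converges to $s$ in $L^1_{\rm loc}$.

To check continuity at $0$, put $r=(1+\varepsilon)|z|$ and $\eta=\sup_{D(0,r)}s$ for small $z\ne0$. Comparing the integrals of $\eta-s\ge0$ over the discs $D(z,\varepsilon|z|)\subset D(0,r)$ gives
$$0\le\eta-s_\varepsilon(z)\le(1+1/\varepsilon)^2\bigl(\eta-s^{(r)}(0)\bigr)\le(1+1/\varepsilon)^2\bigl(\eta-s(0)\bigr).$$
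By upper semicontinuity, $\eta\to s(0)$ as $z\to0$. So $s_\varepsilon$ is continuous. It is subharmonic because it is an average of the subharmonic functions $s(\lambda z)$.

**Applying the Lemma.** Choose a domain $U$ with $\Omega_0\Subset U\Subset\Omega_1$, and domains $G_n$ increasing to $\Omega$ with $U\Subset G_n\Subset\Omega$. Choose $\varepsilon_n\downarrow0$ in $(0,1)$ so small that
$$\lambda G_n\Subset\Omega,\qquad\Omega_0\subset\lambda U\Subset\Omega_1\qquad\text{whenever }|\lambda-1|\le\varepsilon_n.$$
Put $F_n=M_{\varepsilon_n}-u_{\varepsilon_n}$ on $G_n$. By (5), $F_n\ge c$ on $\overline U$.

If $D\in\mathcal U(G_n;U)$, then $\lambda D\in\mathcal U(\Omega;\Omega_0)$, and multiplication by $\lambda$ carries $\omega_D$ to $\omega_{\lambda D}$. By (4),
$$\int F_n\,d\omega_D=\frac1{\pi\varepsilon_n^2}\int_{|\lambda-1|<\varepsilon_n}\left(\int(M-u)\,d\omega_{\lambda D}\right)dm(\lambda)\ge c.$$
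Here Fubini's theorem is applied to $M$ and $u$ separately. Each is bounded above on compact sets, and by (3) its integrals against $\omega_{\lambda D}$ are at least its finite value at $0$.

The Lemma gives subharmonic functions $v_n$ on $G_n$ with
$$v_n\le F_n,\qquad\Delta v_n\le\Delta M_{\varepsilon_n},\qquad\max_{\overline U}v_n\ge c.\tag{6}$$
Since $F_n\to M-u$ in $L^1_{\rm loc}$, the estimate $v_n\le v_n^{(r)}\le F_n^{(r)}$ bounds the $v_n$ above locally uniformly. By the last inequality in (6), no subsequence tends to $-\infty$ locally uniformly. Compactness and a diagonal argument give a subsequence converging in $L^1_{\rm loc}(\Omega)$ to a subharmonic function $v$.

Passing to the limit in (6), we get $\nu_v\le\nu_M$, and $u+v\le M$ almost everywhere. Taking means over shrinking discs gives $u+v\le M$ everywhere. ∎

## 4. Proof of (b)

If $M(a)>-\infty$ and $D(a,r)\Subset\Omega$, the Poisson–Jensen formula for this disc gives
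$$N(a,r):=\int\log^+\frac r{|\zeta-a|}\,d\nu_M(\zeta)<\infty.$$
In particular $\nu_M(\{a\})=0$, so we may assume that $0\notin B$. For $\zeta\in B$ put
$$\kappa_\zeta(z)=k(\zeta,z)-k(\zeta,0).$$
Then $\kappa_\zeta$ is subharmonic, $\Delta\kappa_\zeta=2\pi\delta_\zeta$, and $Q_k=\int\kappa_\zeta^-\,d\nu_M(\zeta)$, where $t^-=\max(-t,0)$.

**Convergence of the potential.** We claim that
$$I(z)=\int|\kappa_\zeta(z)|\,d\nu_M(\zeta)$$
is locally integrable on $\Omega$. Call a point $a$ *good* if $I(a)<\infty$ and $M(a)>-\infty$. The origin is good, since $I(0)=0$.

Let $a$ be good and $D(a,r)\Subset\Omega$. The area mean of $\kappa_\zeta$ is at most its mean over the boundary circle, so
$$\kappa_\zeta^{(r)}(a)\le\kappa_\zeta(a)+\log^+\frac r{|\zeta-a|}\qquad(\zeta\ne a).$$
Using $|t|=t+2t^-$ and Tonelli's theorem, we obtain
$$I^{(r)}(a)\le I(a)+N(a,r)+2Q_k^{(r)}(a)<\infty.$$

Let $W$ be the open set of points near which $I$ is integrable. We have shown that $W$ contains every disc $D(a,r)\Subset\Omega$ with a good centre. In particular $0\in W$. Almost every point of $W$ is good, so every point of $\overline W\cap\Omega$ lies in such a disc. Thus $W$ is also closed in $\Omega$, and $W=\Omega$. This proves the claim.

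**The harmonic function.** Take $v$ from (a). Since $\nu_v\le\nu_M$, the function
$$p(z)=\int_B\kappa_\zeta(z)\,d\nu_v(\zeta)$$
is defined almost everywhere and is locally integrable. By Fubini's theorem, $\Delta p=2\pi\nu_v=\Delta v$. By Weyl's lemma, $v-p$ agrees almost everywhere with a harmonic function $h$.

Let $Q_k(z)<\infty$ and $D(z,r)\Subset\Omega$. Since $\kappa_\zeta^{(r)}(z)\ge\kappa_\zeta(z)\ge-\kappa_\zeta^-(z)$ and $\nu_v\le\nu_M$, Fubini's theorem gives $p^{(r)}(z)\ge-Q_k(z)$. Therefore
$$u(z)+h(z)\le(u+h)^{(r)}(z)=(u+v)^{(r)}(z)-p^{(r)}(z)\le M^{(r)}(z)+Q_k(z).$$
Letting $r\downarrow0$ proves (1), and with it (2). ∎
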